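\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\dq}[1]{\frac{\partial #1}{\partial q}}

\title{\bf On Non Holonomic Systems Which Are Fit for Jumps:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note deals with non-holonomic mechanical systems steered by moving
holonomic constraints. A theorem of Bressan, Han and Rampazzo gives four
equivalent ways to say that the equations of motion contain no term
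quadratic in the derivative of the control. We prove it without deriving the
reduced equations of motion and without using a connection. One application of
the product rule identifies the quadratic term with a constraint reaction.
The theorem then follows by comparing the inertial motions for two nested
constraints. The same identity also corrects a geometric description of
the quadratic term, as two examples illustrate.
\end{abstract}

\section{Introduction}

One way to steer a mechanical system is to prescribe some of its coordinates
as functions of time, by means of frictionless constraints. This model goes back to
\cite{AB,Marle}. The equations for the other coordinates then involve the
derivative $\dot u$ of the control, in general through a polynomial of degree two.
When the quadratic part $\Psi[\dot u,\dot u]$ is absent, the system is called
{\em fit for jumps}. For holonomic systems, the link between this property and
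the kinetic metric is studied in \cite{Ram,BR}.

Bressan, Han and Rampazzo \cite{BHR} extended the theory to systems
which also obey a non-holonomic constraint $\dot q\in\Gamma$. Their main result
\cite[Theorem 6.1]{BHR} lists three conditions equivalent to $\Psi\equiv0$.
One of them is the invariance of a certain sub-bundle $W\subseteq\Gamma$
under the constrained inertial flow. Their proof splits velocity and momentum
into three components and derives a closed system of equations for these
components. This system is shown to be equivalent to the equations of motion
\cite[Theorem 4.1]{BHR}, and the conclusion is drawn from its structure.

Invariant distributions have also been studied by means of affine connections.
Lewis \cite{L98} characterized them through the symmetric product; other proofs
and extensions are in \cite{BL,BLMMM,ML}. Their relation with purely kinematic
motions, for systems controlled by forces, is the subject of \cite{L99,BLL}.
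To obtain the theorem of \cite{BHR} along these lines, one has to construct the
constrained connection, prove the invariance criterion, and identify
$\Psi$ with a component of the symmetric product.

The aim of this note is to give a proof which needs neither construction.
We write $\Gamma=V\oplus W$, where $V$ consists of the virtual displacements,
and observe two things.
\begin{itemize}
\item Along any curve tangent to $W$, the $V$-component of the force needed to
follow the curve is $-\Psi[\dot u,\dot u]$.
\item If this component vanishes, an inertial motion for the stronger constraint
$\dot q\in W$ is also an inertial motion for the constraint $\dot q\in\Gamma$.
By uniqueness, $W$ is invariant.
\end{itemize}
Both observations have precedents. The first uses the differentiation which begins
\cite[(4.5)]{BHR}, but applies it to a momentum that vanishes identically, so that
it gives a formula for the reaction instead of a differential equation.
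The second adapts the classical argument for totally geodesic submanifolds
\cite[Chapter 4]{ON}. The closest treatment of distributions is that of
Mu\~noz-Lecanda \cite[Sections 4 and 5]{ML}, who expresses the reaction through a
second fundamental form and compares constrained geodesics with free ones.
No result of these works is used below. Apart from calculus and linear algebra,
we need only local existence and uniqueness for smooth ODEs.

Section 2 recalls the model, Section 3 computes the reaction, and Section 4
proves the theorem. The last two sections are not part of the proof. They show that
a further characterization, proposed in \cite[Proposition 7.1]{BHR}, must be corrected by a
Lie bracket term.

\section{Non holonomic systems controlled by constraints}

\subsection{General setting}

The following data are those of \cite{BHR}. All are smooth.
\begin{itemize}
\item[\bf 1)] A manifold $\Q$ of dimension $N+M$, with a Riemannian metric $g$.
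We also write $g$ for the induced map $T\Q\to T^*\Q$. The kinetic energy and the
Hamiltonian are $\T=\frac12g[\dot q,\dot q]$ and $H=\frac12g^{-1}[p,p]$.
\item[\bf 2)] A submersion $\pi:\Q\to\U$ into an $M$-dimensional control
manifold. We set $\Delta\doteq\ker D\pi$.
\item[\bf 3)] A distribution $\Gamma$, that is, a vector sub-bundle of $T\Q$,
such that $\Delta+\Gamma=T\Q$.
\end{itemize}
The annihilator of a distribution $E$ is denoted by $E^\circ\subseteq T^*\Q$.

\subsection{Equations of motion}

With a curve $q(\cdot)$ we always associate, in local coordinates, the quantities
\begin{equation}\label{R}
p\doteq g(\dot q),\qquad\qquad
R\doteq\dot p+\dq H(q,p)
=\frac d{dt}\frac{\partial\T}{\partial\dot q}-\dq\T .
\end{equation}
The last equality holds because $\partial(g^{-1})=-g^{-1}(\partial g)g^{-1}$.
Thus $R$ is the usual Euler--Lagrange covector, the force needed to
make the system follow the curve.

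The theorem concerns only the case of zero external force. In this case the
equations of motion \cite[(2.11)]{BHR} for a control $u(\cdot)$
consist of Hamilton's equations with reaction $R$, which are just \eqref{R},
together with
\begin{equation}\label{mot}
\pi(q)=u,\qquad\quad \dot q\in\Gamma,\qquad\quad
R\in\Delta^\circ+\Gamma^\circ=(\Delta\cap\Gamma)^\circ .
\end{equation}
The third relation is d'Alembert's condition.

\begin{remark}\label{weak}
If $q(\cdot)$ is only $\mathcal C^1$, then $p$ is only continuous, and $\dot p$ is
understood in the sense of distributions. Such a derivative acts on
$\mathcal C^1$ test functions. Hence it can be multiplied by a $\mathcal C^1$ matrix
$A(t)$, and the rule $\frac d{dt}(Ap)=\dot Ap+A\dot p$ holds.
D'Alembert's condition means that $\langle R,X(q)\rangle=0$ for every smooth local
section $X$ of $\Delta\cap\Gamma$.
\end{remark}

\section{The reaction along horizontal curves}

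Define
\begin{equation}\label{split}
V\doteq\Delta\cap\Gamma,\qquad W\doteq\Gamma\cap V^\perp,
\qquad\text{so that}\qquad\Gamma=V\oplus W.
\end{equation}
In \cite{BHR} these are called $(T\Q)_I$ and $(T\Q)_{III}$. By {\bf 3)}, the map
$D\pi:\Gamma_q\to T_{\pi(q)}\U$ is onto, with kernel $V_q$. Hence $V$ and $W$ are smooth
distributions, and $D\pi$ restricted to $W_q$ has an inverse
$h:T_{\pi(q)}\U\to W_q$. We set $k\doteq g\circ h$.

Let $P_I$ be the orthogonal projection onto $V$, and let $P_I^*\doteq gP_Ig^{-1}$.
Since $P_I$ is self-adjoint for $g$, the matrix $P_I^*$ is the transpose of $P_I$.
The columns of $P_I$ span $V$, and therefore
\begin{equation}\label{dal}
R\in V^\circ\quad\Longleftrightarrow\quad P_I^*R=0 .
\end{equation}
In any chart, the forms of \cite[(4.6)--(4.7)]{BHR} are defined by
\begin{equation}\label{theta}
\theta_I[p,\tilde p]\doteq\Big(\dq{P_I^*}\cdot g^{-1}(p)\Big)\tilde p
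-\frac12P_I^*\Big(\dq{g^{-1}}[p,\tilde p]\Big),
\qquad\Psi[v,v]\doteq\theta_I[k(v),k(v)].
\end{equation}

\begin{definition}
A $\mathcal C^1$ curve in $\Q$ is {\em horizontal} if $\dot q(t)\in W$ for all $t$.
\end{definition}

By the definition of $h$, the horizontal curves are exactly the solutions of
$\dot q=h(\dot u)$, as $u$ ranges over all $\mathcal C^1$ controls. Since $h$ acts on
$T_{\pi(q)}\U$, this equation includes the requirement $\pi(q)=u$.

\begin{lma}\label{l:key}
Along every horizontal curve, in every chart,
\begin{equation}\label{key}
P_I^*R=-\theta_I[p,p].
\end{equation}
\end{lma}

\begin{proof}
We have $P_I^*p=gP_I\dot q\equiv0$. Differentiating, and using \eqref{R} and
Remark \ref{weak},
\[
0=\Big(\dq{P_I^*}\cdot\dot q\Big)p+P_I^*\Big(R-\frac12\dq{g^{-1}}[p,p]\Big)
=\theta_I[p,p]+P_I^*R.\qedhere
\]
\end{proof}

\section{Characterization of systems ``fit for jumps''}

\begin{definition}
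Let $E$ be a distribution and $\I$ an interval. A $\mathcal C^2$ curve $q:\I\to\Q$ is an
{\em $E$-constrained inertial motion} if $\dot q\in E$ and $R\in E^\circ$ at all times.
A subset of $T\Q$ is {\em $\Gamma$-inertially invariant} if, whenever it contains the velocity
of a $\Gamma$-constrained inertial motion at one time, it does so at all times.
\end{definition}

We shall apply the following classical fact with $E=\Gamma$ and with $E=W$.

\begin{lma}\label{l:ode}
Given a time $\tau$, a point $q_0$ and a vector $w\in E_{q_0}$, there is an
$E$-constrained inertial motion, defined near $\tau$, with $q(\tau)=q_0$ and
$\dot q(\tau)=w$. Any two such motions agree near $\tau$.
\end{lma}

\begin{proof}
Near $q_0$, let $B(q)$ be a smooth matrix whose columns form a basis of $E_q$.
The condition $\dot q\in E$ reads $\dot q=B(q)a$. Then \eqref{R} gives
$R=gB\dot a+f(q,a)$ with $f$ smooth, and $R\in E^\circ$ reads $B^TR=0$.
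Since $B^TgB$ is positive definite, the two conditions amount to the smooth ODE
\[
\dot q=Ba,\qquad\dot a=-(B^TgB)^{-1}B^Tf(q,a).\qedhere
\]
\end{proof}

The next statement is \cite[Theorem 6.1]{BHR}.

\begin{thm}\label{main}
The four properties below are equivalent.
\begin{itemize}
\item[\rm(1)] For every $\mathcal C^1$ control $u(\cdot)$ and every solution of
$\dot q=h(\dot u)$, the pair $(q,p)=(q,k(\dot u))$ solves the equations of motion
\eqref{R}--\eqref{mot} with zero external force. In particular,
$P_I^*p\equiv0$ and $P_I\dot q\equiv0$ along this motion.
\item[\rm(2)] In every chart, $\Psi\equiv0$.
\item[\rm(3)] In every chart, $\theta_I[p,p]=0$ for all $q$ and all $p\in g(W_q)$.
{\rm(}This subspace is written $P^*_{III}(\R^{N+M})$ in {\rm\cite{BHR}.)}
\item[\rm(4)] The sub-bundle $W=\Gamma\cap(\Gamma\cap\Delta)^\perp$ is
$\Gamma$-inertially invariant.
\end{itemize}
\end{thm}

\begin{proof}
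Since $k$ maps $T_{\pi(q)}\U$ onto $g(W_q)$, (2) and (3) say the same thing.

\smallskip\noindent
{\bf 1.} (3)$\Longrightarrow$(1). A solution of $\dot q=h(\dot u)$ is horizontal.
Hence it satisfies $\pi(q)=u$, $\dot q\in\Gamma$, $p=k(\dot u)$, $P_I\dot q=0$ and
$P_I^*p=0$. By \eqref{key} and (3) we have $P_I^*R=0$, which by \eqref{dal} is
d'Alembert's condition.

\smallskip\noindent
{\bf 2.} (1)$\Longrightarrow$(4). Along a $W$-constrained inertial motion, $R$
annihilates $W$ by definition. Since the motion is horizontal, $R$ also annihilates
$V$, by (1). As $\Gamma=V\oplus W$, {\em every $W$-constrained inertial motion is a
$\Gamma$-constrained inertial motion.}

Now let $q:\I\to\Q$ be a $\Gamma$-constrained inertial motion with $\dot q(\tau)\in W$.
By Lemma \ref{l:ode} there is a $W$-constrained inertial motion with the same
position and velocity at time $\tau$. By uniqueness for $E=\Gamma$, the two agree
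near $\tau$. Thus the closed set $\{t\in\I\,;\ \dot q(t)\in W\}$ is also open in $\I$,
so it is empty or all of $\I$.

\smallskip\noindent
{\bf 3.} (4)$\Longrightarrow$(3). Given $p\in g(W_q)$, Lemma \ref{l:ode} provides a
$\Gamma$-constrained inertial motion starting from $q$ with velocity $g^{-1}(p)$.
It is horizontal by (4), and $R\in\Gamma^\circ\subseteq V^\circ$.
Hence \eqref{dal} and \eqref{key} give $\theta_I[p,p]=0$.
\end{proof}

\begin{remark}
Step 2 applies (1) only to $\mathcal C^2$ controls. Hence (1) is also equivalent to its
restriction to such controls, for which all derivatives are classical.
\end{remark}

\section{The geometric meaning of the quadratic term}

By \eqref{key}, $\Psi[v,v]$ lies in the range of $P_I^*$, so it is determined by its
values on $V$. These are given by a Lie derivative of the metric. The corresponding
formula for the second fundamental form of a distribution is in \cite[Section 4.2]{ML}.

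\begin{prop}
Let $X$ be a local section of $V$, let $v$ be a local vector field on $\U$, and set
$Y\doteq h(v)$. Then
\begin{equation}\label{lie}
\langle\Psi[v,v],X\rangle=\tfrac12(\mathcal L_Xg)[Y,Y]
=\tfrac12X\big(g[Y,Y]\big)-g\big[[X,Y],Y\big].
\end{equation}
\end{prop}

\begin{proof}
An integral curve of $Y$ is horizontal, so $\langle p,X\rangle\equiv0$ along it.
Differentiating, we get $\langle\dot p,X\rangle=-g[Y,(DX)Y]$. By \eqref{key} and \eqref{R},
\[
\langle\Psi[v,v],X\rangle=-\langle R,X\rangle
=g[Y,(DX)Y]+\frac12\Big(\dq g\cdot X\Big)[Y,Y]=\tfrac12(\mathcal L_Xg)[Y,Y].
\]
The second equality in \eqref{lie} is the Leibniz rule for $\mathcal L_X$.
\end{proof}

\begin{remark}
Proposition 7.1 in the arXiv version of \cite{BHR} asserts that $\Psi\equiv0$ if and only
if $g[h(v),h(v)]$ is constant along curves tangent to $V$. Its proof discards the
last term of \eqref{lie} on the ground that $[X,Y]\in\Delta$. However, $Y$ is orthogonal to
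$\Delta\cap\Gamma$ and in general not to $\Delta$. The two examples of \cite{BHR}
show that both implications can fail. Theorem \ref{main} is not affected, nor is the
holonomic case $\Gamma=T\Q$.
\end{remark}

\section{Two examples}

In both examples the control is an angle $u$, and we take $v=\partial_u$, $Y=h(v)$.

\subsection{The Roller Racer}

In coordinates $(x,y,\vartheta,u)$, with positive constants $I,J,\rho$, one has
$2\T=\dot x^2+\dot y^2+I\dot\vartheta^2+J(\dot\vartheta+\dot u)^2$. The distribution $\Gamma$ is
spanned by $\partial_u$ and
\[
X=\rho\cos u\,(\cos\vartheta\,\partial_x+\sin\vartheta\,\partial_y)+\sin u\,\partial_\vartheta ,
\]
and $X$ spans $V$. Setting $A(u)\doteq g[X,X]=\rho^2\cos^2u+(I+J)\sin^2u$, we find
\[
Y=\partial_u-\frac{J\sin u}{A}X,\qquad g[Y,Y]=J-\frac{J^2\sin^2u}{A},
\qquad[X,Y]=-\frac{\partial X}{\partial u}.
\]
Thus $g[Y,Y]$ is constant on each fiber of $\pi$. Nevertheless \eqref{lie} gives
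\[
\langle\Psi[v,v],X\rangle=J\cos u-\frac{J\sin u}{A}\cdot\frac{A'}2
=\frac{J\rho^2\cos u}{A}\not\equiv0 .
\]
The system is not fit for jumps, as found in \cite[Section 8.1]{BHR}.

\subsection{A ball on a rotating disc}

Here $\Q=\R^2\times SO(3)\times S^1$ and
$2\T=\dot x^2+\dot y^2+\kappa^2|\omega|^2+\dot u^2$, where $\omega$ is the angular velocity in the fixed
frame. For a ball of radius $r$ the constraints are
\[
\dot x+r\omega_2+y\dot u=0,\qquad\dot y-r\omega_1-x\dot u=0 .
\]
Let $Z_i$ generate the rotations of the ball about its center, around the $i$-th fixed
direction. Then $V$ is spanned by $Z_1+r\partial_y$, $Z_2-r\partial_x$ and $Z_3$. The flows of these
fields preserve $g$, so $\Psi\equiv0$ by \eqref{lie}. The system is fit for jumps, as
stated in \cite[Section 8.2]{BHR}. On the other hand, $Y$ is the shortest vector of $\Gamma$
with $\dot u=1$, whence
\[
g[Y,Y]=1+\frac{\kappa^2}{\kappa^2+r^2}\,(x^2+y^2).
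\]
This is not constant along the flow of $Z_1+r\partial_y$.

\begin{thebibliography}{99}

\bibitem{BLMMM} M.~Barbero-Li\~n\'an, M.~de Le\'on, J.~C.~Marrero, D.~Mart\'in de Diego and
M.~C.~Mu\~noz-Lecanda, Kinematic reduction and the Hamilton--Jacobi equation,
arXiv:1110.6066.

\bibitem{BL} M.~Barbero-Li\~n\'an and A.~D.~Lewis, Geometric interpretations of the
symmetric product in affine differential geometry, arXiv:1104.1208.

\bibitem{BHR} Alberto Bressan, K.~Han and F.~Rampazzo, On the control of non holonomic
systems by active constraints, {\it Discrete Contin. Dyn. Syst.} {\bf 33} (2013),
3329--3353. Statements and formulas are cited from arXiv:1208.4335v1.

\bibitem{BR} Alberto Bressan and F.~Rampazzo, Moving constraints as stabilizing controls
in classical mechanics, {\it Arch. Rational Mech. Anal.} {\bf 196} (2010), 97--141.

\bibitem{AB} Aldo Bressan, Hyper-impulsive motions and controllizable coordinates for
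Lagrangean systems, {\it Atti Accad. Naz. Lincei, Memorie}, Serie VIII, {\bf 19} (1990),
197--246.

\bibitem{BLL} F.~Bullo, A.~D.~Lewis and K.~M.~Lynch, Controllable kinematic reductions
for mechanical systems: concepts, computational tools, and examples,
{\it Proc. Mathematical Theory of Networks and Systems}, Notre Dame, 2002.

\bibitem{L98} A.~D.~Lewis, Affine connections and distributions with applications to
nonholonomic mechanics, {\it Rep. Math. Phys.} {\bf 42} (1998), 135--164.

\bibitem{L99} A.~D.~Lewis, When is a mechanical control system kinematic?,
{\it Proc. 38th IEEE Conference on Decision and Control}, 1999.

\bibitem{Marle} C.-M.~Marle, G\'eom\'etrie des syst\`emes m\'ecaniques \`a liaisons actives,
in {\it Symplectic Geometry and Mathematical Physics}, Birkh\"auser, Boston, 1991, 260--287.

\bibitem{ML} M.~C.~Mu\~noz-Lecanda, On some aspects of the geometry of non integrable
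distributions and applications, arXiv:1808.06704.

\bibitem{ON} B.~O'Neill, {\it Semi-Riemannian Geometry with Applications to Relativity},
Academic Press, New York, 1983.

\bibitem{Ram} F.~Rampazzo, On the Riemannian structure of a Lagrangian system and the
problem of adding time-dependent constraints as controls,
{\it European J. Mech. A/Solids} {\bf 10} (1991), 405--431.

\end{thebibliography}
\end{document}
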